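\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

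\begin{document}

\title{Blow-up algebras of secant varieties of curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the blow-up algebras of the secant varieties of a smooth complex projective curve of any genus, embedded by a line bundle of large degree. In the first part, we find a primary decomposition of every product of secant ideals, and explicit defining equations of the Rees algebras and fiber cones. The Rees algebras are of fiber type, and both kinds of algebras have rational singularities. In the second part, we compute the regularity and the $a$-invariant of the fiber cone, and the reduction number of the ideal. The required degree depends only on the genus and on the order of the secant variety.
\end{abstract}

\maketitle

\section{Introduction}

An ideal $I$ of a polynomial ring $S$, generated by forms of one degree, determines a rational map between projective spaces. The Rees algebra $\cR(I)=\bigoplus_{t\ge0}I^t$ describes the graph of this map, and the fiber cone $\cF(I)=\cR(I)\otimes_S\CC$ describes its image. One wants to know the equations of these algebras, their singularities and their numerical invariants. The best possible answer for the equations of $\cR(I)$ is usually that it is of \emph{fiber type}, that is, defined by the syzygies of $I$ and the equations of $\cF(I)$.

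For secant varieties, these questions have been answered in rational cases. The secant varieties of a rational normal curve are defined by minors of a Hankel matrix. Conca \cite{Co} found the primary decomposition of the products of their ideals and studied the Rees algebras, and Conca and Herzog \cite{CH} proved that the products have linear resolutions. Balanced rational normal scrolls were treated by Conca, Herzog and Valla \cite{CHV}, and their secant varieties by Nam \cite{Nam}. Lin and Shen \cite{LS} then wrote down the equations of the two blow-up algebras of these secant varieties and computed the regularity of the fiber cone. For the ideals of arbitrary rational normal scrolls, see Sammartano \cite{Sa} and Ramkumar and Sammartano \cite{RS}. These works rest on Gr\"obner or Sagbi degenerations.

In positive genus, much is known about the secant ideals themselves. Ein, Niu and Park \cite{ENP} proved that their resolutions are linear for many steps when the degree is large. Agostini and Park \cite{AP} proved that they are generated by catalecticant minors, as Eisenbud, Koh and Stillman had conjectured. The birational geometry of the associated rational maps was worked out by Bertram \cite{Be1} and Thaddeus \cite{Th}. We know of no description of the blow-up algebras. There is no straightening law to start from, and Serre vanishing deals with only one power of the ideal at a time.

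In this paper, we describe these algebras for every curve. Let $C$ be a smooth complex projective curve of genus $g$, and let $L$ be a line bundle of degree $d$. Put
\[
V=H^0(C,L),\qquad N=\dim V,\qquad S=\Sym V .
\]
Let $\sigma_j\subset V^*$ be the affine cone over the closure of the union of the spans of $j$ points of $C$, with $\sigma_0=\{0\}$. Let $I_j\subset S$ be the ideal of $\sigma_{j-1}$. Thus $I_1$ is the maximal ideal and $I_2$ is the ideal of the curve. For a partition $\lambda=(\lambda_1,\dots,\lambda_t)$, set
\[
\gamma_j(\lambda)=\sum_i\max(0,\lambda_i-j+1).
\]

In Section 2, we find the equations. The main step is a bound for the degrees of the generators, relations and higher syzygies of a saturated multi-Rees algebra which \emph{does not depend on $d$} (Proposition \ref{prop:uniform}). To obtain it, we fix a point $o\in C$ and interlace the secant varieties with their joins with $o$. The forms with prescribed multiplicities along this flag make up a larger algebra, and its initial algebra with respect to one variable can be expressed through the same algebra for $L(-o)$. The bound survives this step, so it can be computed in one fixed degree. Only finitely many powers of the ideals then remain. Each of them is governed by a local question on a symmetric product of $C$, whose answer is known from the Hankel case.

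Several ingredients are adapted from earlier work. The resolution of the flag is a pointed version of Bertram's resolution \cite{Be1}, and the use of minors to construct a boundary divisor follows \cite{Be2}. The passage to local questions on symmetric products is the method of \cite{EL,AP}. Vanishing conditions along multiple diagonals go back to Feigin and Stoyanovsky \cite{FS}, in the setting of affine Lie algebras.

In Section 3, we compute the invariants of the fiber cone from the canonical class of the resolution. The formula that Lin and Shen obtained for long Hankel matrices turns out to hold in every genus.

The following theorem collects the results.

\begin{Theorem}\label{thm:main}
Fix $g\ge0$, $r\ge2$ and $p\ge1$. There is an integer $d_0=d_0(g,r,p)$ such that the following hold for every curve $C$ of genus $g$ and every $L$ of degree $d\ge d_0$.
\begin{enumerate}
\item For every partition $\lambda=(\lambda_1,\dots,\lambda_t)$ with $2\le\lambda_i\le r$, one has
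\[
I_{\lambda_1}\cdots I_{\lambda_t}=\bigcap_{j=1}^{r}I_j^{(\gamma_j(\lambda))},
\]
and the resolution of this ideal is linear for $p$ steps.
\item The multi-Rees algebra $\cR(I_2,\dots,I_r)$ is defined by quadrics, and $\cR(I_r)$ is of fiber type. In terms of catalecticant minors, $\cF(I_r)$ is defined by the Pl\"ucker relations \eqref{eq:plucker}, and $\cR(I_r)$ by these and the Laplace relations \eqref{eq:laplace}.
\item The algebras $\cR(I_2,\dots,I_r)$, $\cR(I_r)$ and $\cF(I_r)$ have rational singularities. In particular, they are normal Cohen--Macaulay domains. Over each of them, the resolution of the residue field is linear for $p$ steps.
\item The fiber cone $\cF(I_r)$ has dimension $N$ and $a$-invariant $-\lceil N/r\rceil$, and it is not Gorenstein. Its regularity and the reduction number of $I_r$ are both $N-\lceil N/r\rceil$.
\end{enumerate}
\end{Theorem}

\section{Defining equations}

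Fix $g$ and $r\ge 2$. For an irreducible cone $Z\subset V^*$, we write $\ord_Zf$ for the order of vanishing of $f\in S$ at a general point of $Z$. By the Zariski--Nagata theorem, the symbolic powers of the ideal of $Z$ are the ideals $\{f:\ord_Zf\ge k\}$. For a partition $\lambda$ with parts at most $r$ and sum $|\lambda|$, put
\[
J_\lambda=\bigcap_{j=1}^r I_j^{(\gamma_j(\lambda))},\qquad R_\lambda=(J_\lambda)_{|\lambda|},\qquad R=\bigoplus_\lambda R_\lambda .
\]
Then $R$ is a ring with $R_\lambda R_{\lambda'}\subset R_{\lambda\cup\lambda'}$.

All our rings are graded by multisets in this way. We write $\ell(\nu)$ for the number of elements of a multiset $\nu$. For such a ring $\Gamma$, let $\Gamma^1$ be the sum of the components with $\ell=1$, and let
\[
H_i(\Gamma)=\Tor_i^{\Sym\Gamma^1}(\Gamma,\CC)
\]
be its Koszul homology. The Koszul and bar complexes in degree $\nu$ involve only submultisets of $\nu$. Hence $H_i(\Gamma)_\nu$ and $\Tor_i^\Gamma(\CC,\CC)_\nu$ do not change if we discard the components involving elements that are absent from $\nu$.

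Here is the main result of this section.

\begin{Theorem}\label{thm:R}
There is an integer $d_0(g,r,p)$ such that the following hold for $d\ge d_0$.
\begin{enumerate}
\item[(a)] $R$ is generated by $R^1$, with quadratic relations.
\item[(b)] For $i\le p$, one has $H_i(R)_\lambda=0$ if more than $i$ parts of $\lambda$ are equal to $1$.
\item[(c)] For $i\le p$, one has $\Tor_i^R(\CC,\CC)_\lambda=0$ unless $\ell(\lambda)=i$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose first that $C=\PP^1$ and $d\ge2r$. Then $J_\lambda$ is the product of the $I_{\lambda_i}$ \cite[Theorem 3.12]{Co}, and it has a linear resolution \cite[Theorem 6.1]{CH}. So $R$ is the multi-Rees algebra $\cR(I_2,\dots,I_r)$, which has a Gr\"obner basis of quadrics \cite[Section 5]{Nam}. This gives (a) and (c). For (b), take Koszul homology first with respect to $V=R_{(1)}$. By linearity, the $k$-th homology lies in degrees with exactly $k$ parts equal to $1$, and the remaining variables add no such parts.

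Now let $C$ be arbitrary. By the coming Proposition \ref{prop:uniform}, there is a constant $c=c(g,r)$ such that, for large $d$, $H_i(R)_\lambda=0$ whenever $\ell(\lambda)>c+2i$. Statement (a) is a vanishing statement for $H_0$ and $H_1$. Thus (a) and (b) concern a finite list of partitions that depends only on $g,r,p$. For each of them, Proposition \ref{prop:transfer} carries the vanishing over from $\PP^1$ to $C$. Once (a) is known, Serre's inequality for Poincar\'e series \cite[Proposition 3.3.2]{Av} gives $\Tor^R_i(\CC,\CC)_\lambda=0$ for $\ell(\lambda)>(c+2)i$. So (c) follows from Proposition \ref{prop:transfer} as well.
\end{proof}

\begin{Corollary}\label{cor:products}
For $d\ge d_0$, one has $J_\lambda=I_{\lambda_1}\cdots I_{\lambda_t}$, and hence $R=\cR(I_2,\dots,I_r)$. If all $\lambda_i\ge2$, the resolution of $J_\lambda$ is linear for $p$ steps. The algebra $\cR(I_r)$ is of fiber type, and $\cF(I_r)$ is defined by quadrics.
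\end{Corollary}

\begin{proof}
Since $\sigma_{k-1}+\sigma_1\subset\sigma_k$ and $\sigma_1$ spans $V^*$, the first derivatives of a form vanishing on $\sigma_k$ vanish on $\sigma_{k-1}$. Hence $I_n=J_{(n)}$, and $\prod I_{\lambda_i}\subset J_\lambda$. Adding a part $1$ changes only $\gamma_1$, so $J_\lambda=\bigoplus_kR_{\lambda\cup(1^k)}$. By Theorem \ref{thm:R}(a), this ideal is generated by $\prod R_{(\lambda_i)}$, which gives the opposite inclusion.

Take the minimal resolution of $R$ over $\Sym R^1$. Its strand in the degrees $\lambda\cup(1^k)$, $k\geq 0$, is a free $S$-resolution of $J_\lambda$, and it is linear for $p$ steps by (b); compare \cite{BC}. Finally, $\cR(I_r)$ is the part of $R$ involving only the parts $1$ and $r$. Its relations therefore have degrees $(r,1)$ and $(r,r)$.
\end{proof}

The plan for the rest of the section is as follows. Subsections \ref{ss:flag}--\ref{ss:uniform} prove the uniform bound, and subsection \ref{ss:transfer} makes the comparison with $\PP^1$. In subsection \ref{ss:explicit}, we write out the equations and determine the singularities.

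\subsection{A flag of secant varieties}\label{ss:flag}

For an effective divisor $D$, let $\langle D\rangle\subset V^*$ be the annihilator of $H^0(L(-D))$. For a factorization $L=A\otimes B$, let $\Cat(A,B)$ be the matrix of linear forms given by the multiplication $H^0(A)\times H^0(B)\to V$. Its rank at a point of $\langle D\rangle$ is at most $\deg D$. The converse is a version of Ravi's theorem \cite{Ra}.

\begin{Lemma}\label{lem:rank}
Suppose that $\Cat(A,B)$ has rank $k$ at $z\in V^*$, and that $\deg A,\deg B\ge 2g+1+k$. Then $z\in\langle D\rangle$ for a unique divisor $D$ of degree $k$, and the two kernels of the matrix at $z$ are $H^0(A(-D))$ and $H^0(B(-D))$.
\end{Lemma}

\begin{proof}
Assume that $\deg A\le\deg B$. Let $K\subset H^0(A)$ be the kernel, and let $D$ be its base divisor. Any $k+1$ points impose independent conditions on $H^0(A)$, so $\deg D\le k$. Moreover, $h^1(B\otimes A^{-1}(D))\le g\le\dim K-2$. By Green's $H^0$-lemma \cite[Theorem 4.e.1]{Gr}, this inequality implies that $K\otimes H^0(B)\to H^0(L(-D))$ is onto. Hence $z\in\langle D\rangle$ and $\deg D=k$. The kernels contain the stated spaces and have the same codimension, and they determine $D$.
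\end{proof}

Fix a point $o\in C$, and put $V'=H^0(L(-o))\subset V$. With $D$ running over the effective divisors of degree $j$, define
\[
Z_{2j}=\bigcup_D\langle D\rangle=\sigma_j,\qquad Z_{2j+1}=\bigcup_D\langle D+o\rangle .
\]
These are closed irreducible cones, and $Z_0\subset Z_1\subset Z_2\subset\cdots$. The cone $Z_{2j+1}$ is the join of $\sigma_j$ with the line $Z_1$. It is also the preimage of $\sigma_j(L(-o))$ under $V^*\to V'^*$.

\begin{Definition}
A \emph{frame of depth $m$} for $L$ is a pair of factorizations $L=A_0\otimes B_0$ and $L(-o)=A_1\otimes B_1$ with
\[
\deg A_\epsilon,\ \deg B_\epsilon\ \ge\ 2g+2+(m-\epsilon)/2\qquad(\epsilon=0,1).
\]
Put $X^\epsilon=\Cat(A_\epsilon,B_\epsilon)$. For $1\le s\le m$, let $\fa_s\subset S$ be generated by the minors of size $\lceil s/2\rceil$ of $X^0$ if $s$ is odd, and of $X^1$ if $s$ is even.
\end{Definition}

A frame of depth $m$ exists whenever $m\le d-4g-5$. By Lemma \ref{lem:rank}, for $i<m$ the cone $Z_i$ has dimension $i$ and is the zero set of $\fa_{i+1}$. The next lemma shows that the flag reproduces itself in its normal spaces. For the secant varieties alone, see \cite{Be1,ENP2}.

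\begin{Lemma}\label{lem:local}
Let $1\le i<m$ and $z\in Z_i\setminus Z_{i-1}$. There is a line bundle $L_z\subset L$ of degree $d-i$, with a frame of depth $m-i$, such that the following hold near $z$.
\begin{enumerate}
\item[(a)] $Z_i$ is smooth, its ideal is $\fa_{i+1}$, and its conormal space at $z$ is $H^0(L_z)$.
\item[(b)] The ideal $\fa_{i+s}$ vanishes to order at least $\lceil s/2\rceil$ along $Z_i$. Its leading forms of this degree on the normal space at $z$ generate the ideal $\fa_s$ of $L_z$.
\end{enumerate}
If $i=1$, then $L_z=L(-o)$.
\end{Lemma}

\begin{proof}
Let $D_\epsilon$ be the divisor that Lemma \ref{lem:rank} attaches to $X^\epsilon$ at $z$. If $i=2j$, then $D_0=D_1$ has degree $j$. If $i=2j+1$, then $D_1$ has degree $j$ and $D_0=D_1+o$. In particular, both ranks are constant on $Z_i\setminus Z_{i-1}$.

Choose bases in which $X^\epsilon(z)$ is an invertible block bordered by zeros, and let $\Psi^\epsilon$ be the Schur complement of this block in $X^\epsilon$. Near $z$, the ideals of minors of $X^\epsilon$ are those of $\Psi^\epsilon$, with the size lowered by $\deg D_\epsilon$. The entries of $\Psi^\epsilon$ vanish on $Z_i$, and their linear parts at $z$ form the matrix
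\[
\Cat\bigl(A_\epsilon(-D_\epsilon),B_\epsilon(-D_\epsilon)\bigr).
\]
If $i$ is even, put $L_z=L(-2D_0)$. Then the matrices for $\epsilon=0,1$ belong to $L_z$ and $L_z(-o)$, respectively. If $i$ is odd, put $L_z=L(-o-2D_1)$. Then the same holds with the two matrices interchanged. In either case, the degrees satisfy the inequalities for a frame of depth $m-i$.

The ideal $\fa_{i+1}$ is generated by the entries of the complement that belongs to $L_z$. Their differentials span $H^0(L_z)$, since the multiplication map for two line bundles of degree at least $2g+1$ is onto. This space has dimension $N-i=\operatorname{codim}Z_i$, which proves (a). Part (b) follows by taking minors of $\Psi^\epsilon$.
\end{proof}

Let $P_1=P_1(L)$ be the projective space of lines in $V^*$, with hyperplane class $H$. Inductively, let $P_{i+1}$ be the blow-up of $P_i$ along the strict transform $\widetilde Z_i$ of $Z_i$. We denote the exceptional divisor and its later strict transforms by $E_i$. Put
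\[
\omega_s(i)=\max\bigl(0,\lceil (s-i)/2\rceil\bigr).
\]

\begin{Proposition}\label{prop:resolution}
Suppose that $L$ has a frame of depth $m$, and let $1\le i\le m$.
\begin{enumerate}
\item[(a)] $P_i$ is smooth, and $E_1+\dots+E_{i-1}$ has simple normal crossings.
\item[(b)] One has $\fa_s\cO_{P_i}=\fb_{s,i}\cdot\cO(-\sum_{j<i}\omega_s(j)E_j)$ for an ideal $\fb_{s,i}$, which is the unit ideal if $s\le i$.
\item[(c)] For $1\le j<i$ and $z\in Z_j\setminus Z_{j-1}$, the fiber $F\subset E_j$ of $P_i$ over $[z]$ is $P_{i-j}(L_z)$. On it, $E_{j+k}$ restricts to $E_k$, and $\fb_{j+s,i}$ restricts to $\fb_{s,i-j}$.
\item[(d)] If $i<m$, then $\fb_{i+1,i}$ is the ideal of $\widetilde Z_i$. This variety is smooth, and transversal to the fibers in \textup{(c)} and to all intersections of the $E_j$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $i$, for all framed line bundles at once. A blow-up commutes with restriction to a smooth subvariety transversal to its center. So (a)--(c) follow from (a)--(d) at the previous stage, together with Lemma \ref{lem:local} for the new divisor.

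It remains to deduce (d). Let $Z$ be the subscheme defined by $\fb_{i+1,i}$, so that $Z\supset\widetilde Z_i$. Away from $Z_{i-1}$, the assertion is Lemma \ref{lem:local}(a). Consider a fiber $F$ as in (c). By (c) and induction, the scheme $Z\cap F$ is $\widetilde Z_{i-j}(L_z)$, which is smooth and irreducible of codimension $N-i$ in $F$. The intersection $\widetilde Z_i\cap F$ is nonempty because $z\in Z_i$. It has codimension at most $N-i$ in $F$ because $P_i$ is smooth. Hence $\widetilde Z_i\cap F=Z\cap F$ as sets.

At a point of this set, choose $N-i$ equations of $Z$ whose differentials are independent on $F$. They define a smooth germ of codimension $N-i$ that contains $Z$, and hence $\widetilde Z_i$. So the three germs coincide, and they are transversal to $F$. By induction, these equations and those of the $E_{j+k}$ through the point have independent differentials on $F$. The equation of the smooth divisor $E_j$ vanishes on $F$, and no earlier divisor meets $F$. This proves the last assertion.
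\end{proof}

In particular, for $s\le i$ the class
\[
M_s=\omega_s(0)H-\sum_{j\ge1}\omega_s(j)E_j
\]
is base point free on $P_i$, and it is compatible with pullback to the later blow-ups. Also,
\begin{equation}\label{eq:canonical}
K_{P_i}=-NH+\sum_{j<i}(N-j-1)E_j .
\end{equation}

\subsection{A vanishing theorem}

From now on, we set
\[
e=2r,\qquad P=P_e,\qquad d_1=2e(3g+7)+4g+6 .
\]

\begin{Proposition}\label{prop:vanishing}
Let $d\ge d_1$. Then $-K_P$ is big, and for every nef divisor $M$ on $P$,
\[
H^i(P,M)=H^i(P,M-E_1)=0\qquad\text{for all } i>0 .
\]
\end{Proposition}

\begin{proof}
Let $m$ be the even number among $d-4g-5$ and $d-4g-6$. Then $N-m\le3g+7$. Define $\tau$ by $(1+\tau)m=N-\frac12$, so that $0<\tau<1/(2e)\le\frac18$. For rational $0\le\beta<\frac12$, consider on $P_m$ the semiample class
\[
G=(\tfrac54+\tau)M_m+(\tfrac34+\tau)M_{m-1}+\beta M_2 .
\]
The coefficient of $H$ in $G$ is $N-\frac12+\beta$. The coefficient of $-E_i$ is $(1+\tau)(m-i)$, increased by $\frac14$ if $i$ is odd, and by a further $\beta$ if $i=1$. By \eqref{eq:canonical},
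\[
K_{P_m}+G+\sum_{i<m}\delta_iE_i\sim_\QQ-(\tfrac12-\beta)H,
\qquad
\delta_i=\begin{cases}\frac34-\tau+\beta,& i=1,\\ \frac12-\tau i,& i\text{ even},\\ \frac34-\tau i,& i\ge3\text{ odd}.\end{cases}
\]
By Bertini's theorem, we may represent $G$ by a smooth divisor with coefficient less than $1$ that is transversal to all intersections of the $E_i$. Let $\Theta$ be the pushforward of $G+\sum\delta_iE_i$ to $P$. It is effective, since $\delta_i>0$ for $i<e$. The displayed divisor is the pullback of $K_P+\Theta$, and $-(K_P+\Theta)\sim_\QQ(\frac12-\beta)H$ is nef and big. In particular, $-K_P$ is big.

For $\beta=0$, all $\delta_i$ are less than $1$, so $(P,\Theta)$ is klt. For $\beta=\frac14+\tau$, we have $\delta_1=1$, and $(P,\Theta-E_1)$ is klt. Both assertions now follow from the Kawamata--Viehweg vanishing theorem, because $M-(K_P+\Theta)$ is nef and big.
\end{proof}

\subsection{The initial algebra}

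We call the elements of $\{1,\dots,e\}$ \emph{letters}. For a multiset $\nu$ of letters, put $\omega_\nu=\sum_{s\in\nu}\omega_s$ and $M_\nu=\sum_{s\in\nu}M_s$. Define $T=T(L)=\bigoplus_\nu T_\nu$ by
\[
T_\nu=H^0(P,M_\nu)=\bigl\{f\in S_{\omega_\nu(0)}:\ \ord_{Z_i}f\ge\omega_\nu(i)\text{ for }1\le i<e\bigr\}.
\]
Notice that $\omega_{2n-1}(2j-1)=\omega_{2n-1}(2j)=\max(0,n-j)$ and $Z_{2j-1}\subset Z_{2j}$. Hence \emph{$R$ is the part of $T$ that involves only odd letters}, with the part $n$ corresponding to the letter $2n-1$.

Let $T'$ be defined by the same formula for $L(-o)$, using the letters $0,\dots,e-1$, where $\omega_0=0$. It is a polynomial ring in one variable over the part of $T(L(-o))$ that avoids the letter $e$.

Suppose that $\nu$ has $q$ odd letters. Then $q=\omega_\nu(0)-\omega_\nu(1)$. Choose $x\in V\setminus V'$, so that $S=(\Sym V')[x]$, and filter $T_\nu$ by
\[
F^bT_\nu=\{f\in T_\nu:\ \ord_{Z_1}f\ge\omega_\nu(1)+b\}=\{f\in T_\nu:\ \deg_xf\le q-b\}.
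\]
This filtration is multiplicative, and $F^{q+1}T_\nu=0$.

To describe its quotients, we give each odd letter $s$ a second, \emph{raised} copy $s^+$. Put
\[
\pi(s)=s-1,\qquad \pi(s^+)=s .
\]
A multiset of plain and raised letters is \emph{admissible} if none of its plain odd letters is smaller than one of its raised letters. For $0\le b\le q$, let $\bm(\nu,b)$ be obtained from $\nu$ by raising its $b$ smallest odd letters. Every admissible multiset arises in this way from exactly one pair $(\nu,b)$.

\begin{Proposition}\label{prop:initial}
For $d>d_1$, taking the coefficient of $x^{q-b}$ gives an isomorphism
\[
F^bT_\nu/F^{b+1}T_\nu\ \cong\ T'_{\pi(\bm(\nu,b))}.
\]
\end{Proposition}

\begin{proof}
Let $\nu'$ be obtained from $\nu$ by adding $1$ to each of its $b$ smallest odd letters. We claim that $F^bT_\nu=T_{\nu'}$. Let $q_j$ be the number of odd letters of $\nu$ that are smaller than $2j+1$. Then
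\[
\omega_{\nu'}(2j)=\omega_\nu(2j),\qquad \omega_{\nu'}(2j+1)=\omega_\nu(2j+1)+\max(0,b-q_j).
\]
This gives $T_{\nu'}\subset F^bT_\nu$. For the converse, every nonzero form $f$ satisfies
\begin{equation}\label{eq:join}
\ord_{Z_{2j+1}}f\ \ge\ \ord_{Z_1}f+\ord_{Z_{2j}}f-\deg f .
\end{equation}
Indeed, restrict a derivative of order less than the right-hand side to a projective line joining $o$ to a point of $Z_{2j}$. It has more zeros than its degree, so it vanishes on the line. For $f\in F^bT_\nu$, the right-hand side of \eqref{eq:join} is at least
\[
b+\omega_\nu(2j)-q=\omega_\nu(2j+1)+b-q_j .
\]
The claim follows.

By Proposition \ref{prop:resolution}(c), the divisor $E_1$ is $P_{e-1}(L(-o))$, and $M_s$ restricts to $M_{s-1}$ on it. Restriction of sections of $M_{\nu'}$ to $E_1$ is therefore a map $T_{\nu'}\to T'_{\pi(\bm(\nu,b))}$. It takes the coefficient of $x^{q-b}$, and its kernel is $F^{b+1}T_\nu$. It is onto by Proposition \ref{prop:vanishing}.
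\end{proof}

\subsection{A uniform bound for the syzygies}\label{ss:uniform}

Let $W_0,\dots,W_{e-1}$ be finite-dimensional vector spaces. Put
\[
Q'=\Sym\Bigl(\bigoplus_jW_j\Bigr),\qquad Q=\Sym\Bigl(\bigoplus_uW_{\pi(u)}\Bigr),
\]
where $u$ runs over the plain and raised letters. A variable of $Q$ is thus a variable of some $W_j$ together with a \emph{label} $u\in\pi^{-1}(j)$. The possible labels are $j+1$ and, if $j$ is odd, $j^+$. For a $Q'$-module $\Gamma$ graded by multisets, define
\[
\Phi(\Gamma)=\bigoplus_{\bm\text{ admissible}}\Gamma_{\pi(\bm)} .
\]
A variable with label $u$ maps the summand $\bm$ to the summand $\bm\cup\{u\}$ by multiplication if the latter multiset is admissible, and it acts as zero otherwise. Submultisets of admissible multisets are admissible. So $\Phi$ is an exact functor to graded $Q$-modules.

\begin{Lemma}\label{lem:Phi}
If $\Tor_i^{Q'}(\Gamma,\CC)$ lies in degrees with $\ell\le c+2i$ for all $i$, then so does $\Tor_i^Q(\Phi(\Gamma),\CC)$.
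\end{Lemma}

\begin{proof}
Apply $\Phi$ to the minimal free resolution of $\Gamma$. By the resulting spectral sequence, it suffices to treat $\Gamma=Q'(-\kappa)$ and $c=\ell(\kappa)$.

In this case, $\Phi(\Gamma)$ has a basis of pairs $(\bm,y)$, where $\bm$ is admissible and $y$ is a monomial of $Q'$ with $\pi(\bm)=\kappa\cup\deg y$. It is generated by the pairs $(\bm_0,1)$. A monomial of the free $Q$-module on these generators maps either to zero or to a basis element. The monomials that map to $(\bm,y)$ are the ways of distributing the labels in $\bm$ among the generator and the variables of $y$.

Number the variables of each $W_j$ as $y_1,y_2,\dots$. Give the raised copy of $y_k$ weight $-k$, and give the other variables and the generators weight $0$. Then $(\bm,y)$ has a unique lightest preimage: the raised labels go to the variables of largest index, and only the excess goes to the generator. A monomial fails to be such a lightest preimage exactly when it contains one of the following:
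\begin{itemize}
\item two labels that violate admissibility;
\item a raised $y_k$ and a plain $y_l$ from the same $W_j$, with $k<l$;
\item a generator involving $j^+$ and a plain variable of $W_j$.
\end{itemize}
Hence $\Phi(\Gamma)$ has a Gr\"obner degeneration to a sum of cyclic modules generated in degree $\ell(\kappa)$, each defined by monomials of degree at most two. The Taylor resolution gives the bound $\ell(\kappa)+2i$.
\end{proof}

\begin{Proposition}\label{prop:uniform}
Let $c=d_1-g+e-1$. For every $d\ge d_1$ and every $i$, one has $H_i(T)_\nu=0$ whenever $\ell(\nu)>c+2i$. The same is therefore true for $R$.
\end{Proposition}

\begin{proof}
We use induction on $d$. Suppose that $d=d_1$. Let $Y$ be the projective bundle of $\bigoplus_s\cO(M_s)$ over $P$, which has dimension $c$. The line bundle $\cO_Y(1)$ is generated by its space of sections $T^1$, and the section ring of $\cO_Y(1)$ is $T$. By Proposition \ref{prop:vanishing}, $\cO_Y(t)$ has no higher cohomology for $t\ge0$. The complex with terms $\bigwedge^jT^1\otimes\cO_Y(t-j)$ is exact. So its complex of sections is exact at position $i$ as soon as $H^k(\cO_Y(t-i-k-1))=0$ for $1\le k\le c$. This holds for $t>c+i$.

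Now let $d>d_1$. By induction, the bound holds for $T(L(-o))$, and hence for $T'$. The filtration $F$ induces a filtration of the Koszul complex of $T$, whose associated graded complex is the Koszul complex of $\gr T$. By Proposition \ref{prop:initial},
\[
\gr T=\bigoplus_{\bm\text{ admissible}}T'_{\pi(\bm)},
\]
with the multiplication of $\Sym V'$. The product of the summands $\bm(\nu,b)$ and $\bm(\nu',b')$ lies in the summand $\bm(\nu\cup\nu',b+b')$.

Let $w(\bm)$ be the sum of the raised letters of $\bm$. Since it is the smallest odd letters that are raised,
\[
w\bigl(\bm(\nu\cup\nu',b+b')\bigr)\le w\bigl(\bm(\nu,b)\bigr)+w\bigl(\bm(\nu',b')\bigr),
\]
with equality exactly when $\bm(\nu,b)\cup\bm(\nu',b')$ is admissible. So we can filter the Koszul complex of $\gr T$ by the sum of $w$ over the tensor factors. The associated graded complex is the Koszul complex of $\Phi(T')$, where $W_j=T'_{\{j\}}$. Both filtrations are finite in each degree, and Lemma \ref{lem:Phi} completes the induction.
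\end{proof}

\subsection{Comparison with the Hankel case}\label{ss:transfer}

Let $\rho\colon C^n\to C_n$ be the map to the $n$-th symmetric product, and let $L_n$ be the line bundle on $C_n$ to which $L^{\boxtimes n}$ descends. We identify $S_n$ with $H^0(C_n,L_n)$ by sending $v_1\cdots v_n$ to the sum of all permutations of $v_1\boxtimes\dots\boxtimes v_n$. Multiplication in $S$ is then the trace along the addition map $C_{n'}\times C_{n''}\to C_{n'+n''}$.

For $|\lambda|=n$, let $\cJ_\lambda\subset\cO_{C_n}$ be the radical ideal of the following closed set. It consists of the divisors in which, for some $j$, at most $j$ points carry total multiplicity greater than $\sum_i\min(\lambda_i,j)$. For very ample $L$, we have
\begin{equation}\label{eq:sheaf}
R_\lambda=H^0(C_n,\cJ_\lambda\otimes L_n).
\end{equation}
To see this, let $1\le k\le n$. A form has order at least $k$ along $\sigma_j$ if and only if its polarization vanishes on all $(z,\dots,z,z_1,\dots,z_{k-1})$ with $z\in\sigma_j$ and $z_i\in\sigma_1$. Expanding $z$ as a combination of $j$ points, this says that the section vanishes on all divisors in which at most $j$ points carry multiplicity at least $n-k+1$. Now take $k=\gamma_{j+1}(\lambda)=n-\sum_i\min(\lambda_i,j)$.

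\begin{Proposition}\label{prop:transfer}
Fix $i$ and $\lambda$, and consider one of the spaces $H_i(R)_\lambda$ and $\Tor_i^R(\CC,\CC)_\lambda$. If it vanishes for $(\PP^1,\cO(d))$ for all large $d$, then it vanishes for all curves of genus $g$ and all $L$ whose degree exceeds a bound depending only on $g$, $i$ and $\lambda$.
\end{Proposition}

\begin{proof}
Let $n=|\lambda|$, and suppose that $\lambda=\lambda^1\cup\dots\cup\lambda^k$. By \eqref{eq:sheaf},
\[
R_{\lambda^1}\otimes\dots\otimes R_{\lambda^k}=H^0\bigl(C_n,\ \alpha_*(\cJ_{\lambda^1}\boxtimes\dots\boxtimes\cJ_{\lambda^k})\otimes L_n\bigr),
\]
where $\alpha$ is the addition map. The trace carries $\cJ_{\lambda'}\boxtimes\cJ_{\lambda''}$ into $\cJ_{\lambda'\cup\lambda''}$. Indeed, if $D'+D''$ lies in the closed set for $\lambda'\cup\lambda''$, then $D'$ lies in the one for $\lambda'$ or $D''$ lies in the one for $\lambda''$. Permutations of tensor factors are also induced by maps of sheaves, and exterior powers are direct summands of tensor powers. So the Koszul complex, or the normalized bar complex, in degree $\lambda$ is $H^0(\mathcal K\otimes L_n)$ for a bounded complex $\mathcal K$ of coherent sheaves on $C_n$ that does not depend on $L$.

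Near a divisor $D$, the analytic complex $\mathcal K$ is built from disjoint discs around the points of $D$. It therefore depends only on the multiplicities in $D$, and not on the curve. By the hypothesis and Serre vanishing, $\mathcal K$ is exact at position $i$ for $\PP^1$. Hence the same is true for every curve. It follows that $H^0(\mathcal K\otimes L_n)$ is exact at position $i$ once the kernel of the differential $\mathcal K_{i+1}\to\mathcal K_i$, twisted by $L_n$, has no $H^1$.

For the uniformity, choose a smooth projective family of curves over a base of finite type, with a section $o$ and a line bundle $L'$ of degree zero, in which every pair $(C,L')$ of genus $g$ occurs. Every $L$ of degree $d$ then has the form $L'(d\,o)$. The family is analytically a product near each point. So the relative version of $\mathcal K$ and its kernels are flat over the base and commute with base change. Since $\cO(o)_n$ is relatively ample, relative Serre vanishing gives the required bound.
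\end{proof}

The proof of Theorem \ref{thm:R} is now complete.

\subsection{Explicit equations}\label{ss:explicit}

Let $U=R_{(r)}$ be the space of minimal generators of $I_r$, and let $L=A\otimes B$. For $a_i\in H^0(A)$ and $b_j\in H^0(B)$, we write $Y[a_1,\dots,a_r\,|\,b_1,\dots,b_r]$ for the minor $\det(a_ib_j)\in U$, regarded as a variable of $S\otimes\Sym U$. Consider the \emph{Laplace relations}
\begin{equation}\label{eq:laplace}
\sum_{j=1}^{r+1}(-1)^j\,(a_1b_j)\,Y[a_1,\dots,a_r\,|\,b_1,\dots,\widehat{b_j},\dots,b_{r+1}]
\end{equation}
and, for $k=1,2$, the \emph{Pl\"ucker relations}
\begin{equation}\label{eq:plucker}
\sum_{J}(-1)^{\sum_{j\in J}j}\;Y[a_1,\dots,a_r\,|\,b_{J^c}]\;Y[a_k,\dots,a_{r+k-1}\,|\,b_J,b'_1,\dots,b'_{r-k}].
\end{equation}
Here $J$ runs over the $k$-element subsets of $\{1,\dots,r+k\}$, the sequences $b_J$ and $b_{J^c}$ are in increasing order, and $b'_j\in H^0(B)$. Each expression is alternating in more columns than it has rows, so it is indeed a relation.

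\begin{Theorem}\label{thm:explicit}
After enlarging $d_0$, suppose that $\deg A,\deg B\ge d_0$. Then the minors span $U$. The relations \eqref{eq:plucker} generate the defining ideal of $\cF(I_r)$ in $\Sym U$. Together with \eqref{eq:laplace}, they generate the defining ideal of $\cR(I_r)$ in $S\otimes\Sym U$.
\end{Theorem}

The first assertion is due to Agostini and Park \cite{AP}, with an effective bound.

\begin{proof}
By Corollary \ref{cor:products}, we must show that the minors, the Laplace relations and the Pl\"ucker relations span the spaces
\[
U,\qquad \ker(V\otimes U\to S_{r+1}),\qquad\ker(U\otimes U\to S_{2r}),
\]
respectively. For $n=r$, $r+1$ and $2r$, these spaces have the form $H^0(C_n,\mathcal N\otimes L_n)$, where $\mathcal N$ is a subsheaf of $\rho_*\cO_{C^n}$ as in subsection \ref{ss:transfer}.

\smallskip\noindent\emph{Reduction to Laurent polynomials.}
As a section on $C^r$, a minor is the product $\det(a_i(y_l))\det(b_j(y_l))$, where $(y_1,\dots,y_r)\in C^r$. Polarize our expressions in the repeated $a_i$, which does not change the spans of their values. Each becomes a linear map on $H^0(A)^{\otimes n}\otimes H^0(B)^{\otimes n}$ of the form
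\[
f\otimes f'\longmapsto\sum_{\theta,\theta'\in\mathfrak S_n}c_{\theta,\theta'}\,\theta(f)\,\theta'(f')
\]
with constant coefficients. The same formula defines a map of sheaves $\rho_*\cO\otimes\rho_*\cO\to\mathcal N$. For the quadrics, we take the sum of the two maps for $k=1,2$.

Suppose that these maps of sheaves are onto. View each as a map from $\rho_*\cO\boxtimes\rho_*\cO$ on $C_n\times C_n$ to a sheaf on the diagonal. Serre vanishing for the twists $A_n\boxtimes B_n$ of its kernel, applied in a family as before, then proves the theorem. Surjectivity of the maps of sheaves is analytically local, so we may check it on the affine curve $\CC^*$.

Thus let $V$ have the basis $x_k=y^k$, $k\in\mathbb Z$. Now $U$ is the space of symmetric Laurent polynomials in $r$ variables that are divisible by the square of the Vandermonde determinant. Call $\alpha\in\mathbb Z^r$ a \emph{chain} if $\alpha_{i+1}\ge\alpha_i+2$ for all $i$. Let $[\alpha]$ be the minor of the Hankel matrix $(x_{i+j})$ on the rows $1,\dots,r$ and the columns $\alpha_i-i$. It is a fixed monomial times the Vandermonde determinant times an alternant, so the $[\alpha]$ form a basis of $U$. The maximal minors of a finite Hankel matrix are resolved by the Eagon--Northcott complex. This settles the minors and the Laplace relations.

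\smallskip\noindent\emph{The quadratic relations.}
Consider first a generic matrix with $r+k-1$ rows, where $k=1$ or $2$, and let $W$ be the vector space with basis the set of columns. Multiplying a minor on the first $r$ rows by a minor on the last $r$ rows defines a linear map on
\[
\textstyle\bigwedge^rW\otimes\bigwedge^rW=\bigoplus_{j=0}^r\Sigma_j ,
\]
where $\Sigma_j$ is the Schur module with columns of lengths $r+j$ and $r-j$. The relations \eqref{eq:plucker} span the image of the natural injection from $\bigwedge^{r+k}W\otimes\bigwedge^{r-k}W$, which is $\bigoplus_{j\ge k}\Sigma_j$. The summand $\Sigma_0$ is not killed. For $k=2$, neither is $\Sigma_1$, since the Desnanot--Jacobi identity exhibits an antisymmetric tensor with nonzero image. So \eqref{eq:plucker} spans the whole kernel, and every linear identity among such products of generic minors is available to us.

Give the entry in position $(i,j)$, and hence $x_{i+j}$, the weight $(i+j)^2$. The unique heaviest term of a minor is its main diagonal, which for $[\alpha]$ is $x_{\alpha_1}\cdots x_{\alpha_r}$. Recall Hodge's straightening law for the maximal minors of a generic matrix. It expresses a product of two minors through standard products, and distinct standard products have distinct diagonal monomials. One standard product thus has the same diagonal monomial as the given product, and all the others are lighter. We apply this to $[\alpha]\otimes[\beta]$ in two ways.
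\begin{enumerate}
\item[(i)] Use the rows $1,\dots,r$ for both factors. Modulo \eqref{eq:plucker} and lighter products, we may replace all pairs $(\alpha_i,\beta_i)$ by their minimum and maximum.
\item[(ii)] Write $[\beta]$ as the minor on the rows $2,\dots,r+1$ and the columns $\beta_i-i-1$. Border the matrix on the rows $1,\dots,r+1$ with the first unit column on the left and the last unit column on the right. Both factors become maximal minors. In every standard product of their expansion, the left unit column lies in the smaller factor and the right one lies in the larger factor. So all terms are products of the same kind. Modulo \eqref{eq:plucker} and lighter products, we may therefore replace all pairs $(\beta_{i},\alpha_{i+1})$ by their minimum and maximum.
\end{enumerate}
Alternating (i) and (ii) sorts the sequence $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$ in finitely many steps. By induction on the weight, $U\otimes U$ is spanned modulo \eqref{eq:plucker} by sorted pairs. Their products in $S$ have distinct heaviest monomials, so they are linearly independent. Hence \eqref{eq:plucker} spans the kernel.
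\end{proof}

We close the section with the singularities.

\begin{Proposition}\label{prop:rational}
For $d\ge d_1$, the algebra $T$ has rational singularities. For $d\ge d_0$, so do $\cR(I_2,\dots,I_r)$, $\cR(I_r)$ and $\cF(I_r)$.
\end{Proposition}

\begin{proof}
Let $Y$ be the total space of $\bigoplus_s\cO(-M_s)$ over $P$. It is smooth, and its ring of regular functions is $T$. The map $Y\to\Spec T$ is proper because the $M_s$ are base point free. It is birational because $T$ contains $S$ and a nonzero section of each $M_s$. The higher direct images of $\cO_Y$ vanish by Proposition \ref{prop:vanishing}. So $T$ has rational singularities. By Corollary \ref{cor:products}, each of the other algebras is the part of $T$ that involves a certain set of letters. It is a direct summand of $T$, and Boutot's theorem \cite{Bo} applies.
\end{proof}

Together with Theorem \ref{thm:R}(c), this proves parts (1)--(3) of Theorem \ref{thm:main}.

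\section{Regularity of the fiber cone}

In this section, $\cF=\cF(I_r)$ carries its standard grading, and its regularity is taken over $\Sym U$. We enlarge $d_0$ so that $N\ge r(2r+1)$.

\begin{Theorem}\label{thm:reg}
For $d\ge d_0$, the ring $\cF$ has dimension $N$, and
\[
a(\cF)=-\lceil N/r\rceil,\qquad \reg\cF=N-\lceil N/r\rceil .
\]
Moreover, $\cF$ is not Gorenstein.
\end{Theorem}

\begin{proof}
Put $M=M_{2r-1}$, so that $\cF_t=H^0(P,tM)$ by Corollary \ref{cor:products}. Write $k_t=rt-N$. Since $\omega_{2r-1}(i)=r-\lceil i/2\rceil$ for $i<e$, formula \eqref{eq:canonical} gives
\begin{equation}\label{eq:adjoint}
K_P+tM=k_tH+\sum_{i=1}^{e-1}\bigl(t\lceil i/2\rceil-i-1-k_t\bigr)E_i .
\end{equation}
For $t\ge2$, every coefficient in the sum is at least $t-3-k_t$. Let $t_0=\lceil N/r\rceil$, so that $t_0\ge2r+1$ and $0\le k_{t_0}<r$. For $t=t_0$ and $t=t_0+1$, the sum in \eqref{eq:adjoint} is then an effective exceptional divisor. Therefore
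\begin{equation}\label{eq:sections}
H^0(P,K_P+tM)=\begin{cases}0,& t<t_0,\\ S_{k_t},& t=t_0,\ t_0+1.\end{cases}
\end{equation}
In particular, $t_0M$ is the sum of the big divisor $-K_P$ and an effective divisor. So $M$ is big, and $\dim\cF=N$.

By Proposition \ref{prop:vanishing}, the Hilbert function of $\cF$ agrees with the polynomial $\chi(P,tM)$ for all $t\ge0$. For $t>0$, Serre duality and Kawamata--Viehweg vanishing give
\[
\chi(P,-tM)=(-1)^{N-1}h^0(P,K_P+tM).
\]
The ring $\cF$ is Cohen--Macaulay, so the difference between its Hilbert function and its Hilbert polynomial measures its top local cohomology. Thus its canonical module vanishes in degrees $t\le0$, and it has dimension $h^0(P,K_P+tM)$ in degree $t>0$. By \eqref{eq:sections}, we get $a(\cF)=-t_0$ and $\reg\cF=\dim\cF+a(\cF)=N-t_0$.

If $\cF$ were Gorenstein, the component of its canonical module in degree $t_0+1$ would be isomorphic to $U$. But that component has dimension $\dim S_{k_{t_0}+r}\ge\dim S_r>\dim U$.
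\end{proof}

\begin{Corollary}
For $d\ge d_0$, the ideal $I_r$ has analytic spread $N$ and reduction number $N-\lceil N/r\rceil$.
\end{Corollary}

\begin{proof}
A minimal reduction of $I_r$ gives a linear system of parameters of $\cF$. Its reduction number is the top degree of the quotient of $\cF$ by this system. Since $\cF$ is Cohen--Macaulay, that degree is $\reg\cF$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{Remark}
One has $N-\lceil N/r\rceil=N-1-\lfloor(N-1)/r\rfloor$. For $g=0$, this is the value found in \cite[Theorem 3.1]{LS} for Hankel matrices with $r$ rows and at least $2r+1$ columns.
\end{Remark}

\begin{Remark}
If $j$ points carry total multiplicity greater than $jt$, then one of them carries more than $t$. So \eqref{eq:sheaf} gives
\[
\cF_t=\bigl(I_2^{(t(r-1))}\bigr)_{rt}.
\]
Spaces of this kind are the ones whose dimensions Thaddeus \cite{Th} computed by means of stable pairs. Theorem \ref{thm:main} gives the ring structure: every form of degree $rt$ with multiplicity at least $t(r-1)$ along the curve is a polynomial in the catalecticant $r$-minors, uniquely up to the relations \eqref{eq:plucker}.
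\end{Remark}

\begin{Remark}
The constants $d_1$ and $c$ are explicit, but $d_0$ is not, because Serre vanishing is used in subsections \ref{ss:transfer} and \ref{ss:explicit}. It is natural to ask for a bound that is linear in $g$ and $r$. Since $d_0$ depends on $p$, we also do not know whether the blow-up algebras are Koszul in positive genus. A third question is whether Theorem \ref{thm:main} extends to scrolls over curves of positive genus, as it does to balanced rational normal scrolls by \cite{Nam,LS}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AP} D. Agostini and J. Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.

\bibitem{Av} L. L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{Be1} A. Bertram, \emph{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992), 429--469.

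\bibitem{Be2} A. Bertram, \emph{An application of a log version of the Kodaira vanishing theorem to embedded projective varieties}, arXiv:alg-geom/9707001.

\bibitem{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem{BC} W. Bruns and A. Conca, \emph{Linear resolutions of powers and products}, arXiv:1602.07996.

\bibitem{Co} A. Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. 138 (1998), 263--292.

\bibitem{CH} A. Conca and J. Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem{CHV} A. Conca, J. Herzog and G. Valla, \emph{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. 474 (1996), 113--138.

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES 122 (2015), 301--313.

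\bibitem{ENP} L. Ein, W. Niu and J. Park, \emph{Singularities and syzygies of secant varieties of nonsingular projective curves}, Invent. Math. 222 (2020), 615--665.

\bibitem{ENP2} L. Ein, W. Niu and J. Park, \emph{Some local and global properties of secant varieties of nonsingular projective curves}, arXiv:2604.26054.

\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.

\bibitem{Gr} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem{LS} K.-N. Lin and Y.-H. Shen, \emph{Blow-up algebras of secant varieties of rational normal scrolls}, arXiv:2107.04168.

\bibitem{Nam} L. D. Nam, \emph{The determinantal ideals of extended Hankel matrices}, J. Pure Appl. Algebra 215 (2011), 1502--1515.

\bibitem{RS} R. Ramkumar and A. Sammartano, \emph{On Rees algebras of 2-determinantal ideals}, J. Lond. Math. Soc. 109 (2024).

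\bibitem{Ra} M. S. Ravi, \emph{Determinantal equations for secant varieties of curves}, Comm. Algebra 22 (1994), 3103--3106.

\bibitem{Sa} A. Sammartano, \emph{Blowup algebras of rational normal scrolls}, Trans. Amer. Math. Soc. 373 (2020), 797--818.

\bibitem{Th} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994), 317--353.

\end{thebibliography}

\end{document}
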